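\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Regular graphs: from random matchings to nearly spanning regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Mubayi conjectured that an $r$-regular graph on $n$ vertices has a $k$-regular
subgraph covering almost all vertices when $r$ is large in terms of $k$.
Sivashankar (2026) proved this with $O(kn/\sqrt r)$ uncovered vertices. He conjectured that
the right order is $n/r$ for odd $k$, and $n/r^2$ for even $k$ and odd $r$.
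We prove both conjectures. For large $r$ and every $k\le r/\ln^4 r$, at most $n/(r+1)$ vertices
need to be left uncovered, which is exactly best possible when $k$ is odd and $r$ is even.
For even $k$ the bound improves to $O(nk\ln^2k/r^2)$.
\end{abstract}

\begin{center}
{\bf\small Keywords:} {\small\it Regular subgraph; $f$-factor; Odd cut; Random matching}
\end{center}

\section{Introduction}

By Petersen's theorem, an $r$-regular graph has a spanning $k$-regular subgraph whenever
$k\le r$ are both even. For other parities, small cuts may prevent this.
Alon and Mubayi~\cite[Conjecture~3.1]{Alon} conjectured that few vertices have to be given up:
for every $k$ and $\eps>0$, each regular graph of sufficiently large degree has a $k$-regular
subgraph containing all but an $\eps$-fraction of its vertices.

Let $\omega_k(G)$ be the least number of vertices of $G$ omitted by a $k$-regular subgraph,
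where the empty subgraph is allowed. Let $\delta_k(r)$ be the supremum of $\omega_k(G)/|V(G)|$
over all simple $r$-regular graphs $G$. Sivashankar recently confirmed the conjecture.

\begin{theorem}[\cite{Siv}]\label{TH: known}
For $1\le k\le r$, we have $\delta_k(r)=O(k/\sqrt r)$.
\end{theorem}

The bounds $O(\sqrt{k/r})$ and, for fixed even $k$, $O_k(\ln r/r)$ are also announced
in~\cite{Siv}. Here we determine the order of $\delta_k(r)$ for every fixed $k$, and its exact
value when $k$ is odd and $r$ is even and large.

\subsection{Basic definitions}

Graphs are finite and simple unless they are called multigraphs.
We write $E(v)$ for the set of edges at a vertex $v$, and $E[U]$ for the set of edges inside
a vertex set $U$. For disjoint sets $X,Y$, the edges between them form $E(X,Y)$, and their
number is $e(X,Y)$. Put $d(U)=e(U,V(G)-U)$.
For a real function $x$ and a subset $S$ of its domain, $x(S)$ is the sum of $x$ over $S$.
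An {\em $f$-factor} is a spanning subgraph in which each vertex $v$ has degree $f(v)$.

The random spanning subgraph $G_p$ keeps each edge of $G$ independently with probability $p$.
Its edges are called {\em sampled}. Constants in $O(\cdot)$ are absolute unless a subscript
is shown, and $o(1)$ refers to $r\to\infty$, uniformly in $k$ and $G$.

\subsection{Regular subgraphs of odd degree}

Vizing's theorem gives $\delta_1(r)\le 1/(r+1)$. The following lower bounds come from $K_{r+1}$
and from a construction of O and West~\cite{OW}.

\begin{theorem}[\cite{Siv}]\label{TH: odd-lower}
Let $k\le r$ be odd. Then $\delta_k(r)\ge 1/(r+1)$ if $r$ is even, and
$\delta_k(r)\ge (r-k)/(r+1)^2$ if $r$ is odd.
\end{theorem}

\begin{conjecture}[\cite{Siv}, Conjecture 5.2]\label{CJ: odd}
For each fixed odd $k\ge3$, $\delta_k(r)=\Theta_k(r^{-1})$ as $r\to\infty$.
\end{conjecture}

We prove Conjecture~\ref{CJ: odd} by showing that the bound for matchings holds unchanged
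for larger $k$.

\begin{theorem}\label{TH: odd}
There is an absolute constant $r_0$ such that, if $r\ge r_0$ and $k\le r/\ln^4r$ is odd, then
\[\delta_k(r)\le\frac1{r+1}.\]
\end{theorem}

By Theorem~\ref{TH: odd-lower}, equality holds for even $r$, and
$\delta_k(r)=1/r-O(k/r^2)$ for odd $r$.

\subsection{Regular subgraphs of even degree}

For even $k$, only odd $r$ is of interest. The case $k=2$ was solved by Choi, Kim, Kostochka,
Park and West~\cite{CKKPW} for cubic graphs, and by Sivashankar in general.

\begin{theorem}[\cite{Siv}]\label{TH: even-lower}
Let $r\ge3$ be odd. Then $\delta_k(r)\ge1/(r^2-3)$ for every even $k$ with $2\le k\le r$,
with equality for $k=2$.
\end{theorem}

\begin{conjecture}[\cite{Siv}, Conjecture 5.1]\label{CJ: even}
For each fixed even $k\ge4$, $\delta_k(r)=\Theta_k(r^{-2})$ as $r\to\infty$ through odd integers.
\end{conjecture}

Our second result supplies the upper bound and so proves Conjecture~\ref{CJ: even}.

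\begin{theorem}\label{TH: even}
There are absolute constants $r_0$ and $C$ such that, if $r\ge r_0$ and $k$ is even with
$2\le k\le r/\ln^4r$, then
\[\delta_k(r)\le \frac{Ck\ln^2k}{r^2}.\]
\end{theorem}

For large $r$ this is below $1/(r+1)$. We do not know the best dependence on $k$.

Our starting point is an argument of Cheng, Lu, Luo and Zhang~\cite[Section~4.2]{CLLZ}.
To turn modulo flows of signed graphs into integer-valued ones, they split vertices and
then verify Tutte's $f$-factor condition by a double count, in which odd-edge-connectivity
pays for the odd components. We apply this count to the edge probabilities of a random
perfect matching, where the required bound on odd cuts holds automatically.
The main task is then to find a large vertex set with a random perfect matching that contains
no edge too often. The other ideas we borrow are credited where they are used.

\section{Proof of Theorem~\ref{TH: odd}}

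The lemmas of the first three subsections hold for every positive integer $k$ and serve both
theorems. It is useful to require regularity on only part of the graph.

\begin{definition}
Let $V_0\subseteq V(G)$. Consider the spanning subgraphs of $G$ with maximum degree at most $k$
in which every vertex of $V_0$ has degree $0$ or $k$. The least number of isolated vertices of
$V_0$ in such a subgraph is denoted by $\omega_k(G,V_0)$.
Thus $\omega_k(G)=\omega_k(G,V(G))$.
\end{definition}

\subsection{A factor lemma for random matchings}

\begin{theorem}[\cite{Tutte52}]\label{TH: Tutte}
A multigraph $G$ has a $k$-factor if and only if, for all disjoint $X,Y\subseteq V(G)$,
\begin{equation}\label{EQ: Tutte}
k|X|-k|Y|+\sum_{v\in Y}d_{G-X}(v)\ge|\mathcal O|,
\end{equation}
where $\mathcal O$ consists of the components $U$ of $G-X-Y$ with $k|U|+e(U,Y)$ odd.
\end{theorem}

\begin{lemma}\label{LE: factor}
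Let $M$ be a random matching of $G$ that always covers $V_0$.
If $\Prb(e\in M)\le 1/(2k)$ for every edge $e$, then $\omega_k(G,V_0)=0$.
\end{lemma}

\begin{proof}
Take two copies of $G$, and join the two copies of each $v\notin V_0$ by $2k$ parallel edges.
Use $M$ in both copies and, for each uncovered $v$, add one of these $2k$ edges uniformly at
random. A $k$-factor of this multigraph restricts to the required subgraph.
So we may assume that $M$ is a perfect matching of a multigraph $G$, and verify~\eqref{EQ: Tutte}.

Put $x(e)=\Prb(e\in M)$, so that $x(E(v))=1$ for every $v$.
With $U$ ranging over all components of $G-X-Y$,
\begin{align*}
|X|&\ge x(E(X,Y))+\sum_Ux(E(U,X)),\\
|Y|&=x(E(X,Y))+2x(E[Y])+\sum_Ux(E(U,Y)).
\end{align*}
Since $1-kx(e)\ge1/2$ for every edge, the left side of~\eqref{EQ: Tutte} is at least
$\sum_Uw(U)$, where
\[w(U)=kx(E(U,X))+\sum_{e\in E(U,Y)}(1-kx(e))\ge0.\]
It suffices to show that $w(U)\ge1$ for $U\in\mathcal O$. This is clear if $e(U,Y)\ge2$.
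If $e(U,Y)=0$, then $|U|$ is odd, so $M$ always meets $E(U,X)$ and $w(U)\ge k$.

Finally let $E(U,Y)=\{e\}$. If $|U|$ is even, then $M$ meets $E(U,X)$ whenever $e\in M$.
If $|U|$ is odd, then $x(E(U,X))\ge1-x(e)$.
Either way $x(E(U,X))\ge x(e)$, and hence $w(U)\ge1$.
\end{proof}

We obtain such a matching by conditioning. The extremal choice below is the usual way of
passing to a spread family, as in~\cite{ALWZ,KZ}.

\begin{lemma}\label{LE: condition}
Let $0<q<1/(2k)$ and $W\subseteq V_0$. If $G_q-W$ has a matching covering $V_0-W$ with
probability $Z>0$, then
\[\omega_k(G,V_0)\le|W|+\frac{2\ln(1/Z)}{\ln(1/(2kq))}.\]
\end{lemma}

\begin{proof}
Fix such a matching $M$ in each outcome of $G_q$ that has one. For an edge set $F$, let $Z_F$
be the probability that $M$ exists and contains $F$. Then $Z_\emptyset=Z$ and $Z_F\le q^{|F|}$.
Choose $F$ to maximize $(2k)^{|F|}Z_F$. Comparison with $\emptyset$ gives $Z\le(2kq)^{|F|}$, so
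$|F|\le\ln(1/Z)/\ln(1/(2kq))$.

Condition on $M$ existing and containing $F$. Then $M-F$ is a matching of $G-W-V(F)$ covering
the remaining vertices of $V_0$. It contains an edge $e$ of that graph with probability
$Z_{F\cup\{e\}}/Z_F\le1/(2k)$. By Lemma~\ref{LE: factor}, $\omega_k(G,V_0)\le|W|+2|F|$.
\end{proof}

\subsection{Choosing the uncovered vertices}

In Lemma~\ref{LE: condition}, the set $W$ must be fixed before the edges are sampled.
A union bound over all possible sets would lose too much. Instead we arrange that each sample
works for many sets.

\begin{definition}
Let $t\colon V_0\to[0,1]$. A random matching is {\em $t$-dispersed} if, for every
$W\subseteq V_0$, the probability that it covers no vertex of $W$ is at most $\prod_{v\in W}t(v)$.
\end{definition}

The next proof is a variant of the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}.

\begin{lemma}\label{LE: merge}
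Let $x$ be a convex combination of incidence vectors of matchings of $G$, and put
$t(v)=1-x(E(v))$. Then there is a $t$-dispersed random matching $M$ using only edges with $x(e)>0$.
If $G$ is bipartite and $t$ vanishes on one class, we may also require $\Prb(e\in M)=x(e)$ for all $e$.
\end{lemma}

\begin{proof}
Represent $x$ by a list of matchings with positive weights summing to $1$.
Take two members $M_1,M_2$, with weights $a_1,a_2$, and replace them by the following
matching, with weight $a_1+a_2$. Keep $M_1\cap M_2$, and treat the components of
$M_1\triangle M_2$ independently. On a path of odd length, keep the alternate edges that cover
both ends. On any other component, keep the edges of $M_1$ with probability $a_1/(a_1+a_2)$,
and those of $M_2$ otherwise. Repeat until a single matching $M$ remains.

Let $t'(v)$ be the total weight of the current matchings that miss $v$.
One step changes $t'$ only at the ends of paths. At the ends of an odd path it decreases.
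At the ends $u,v$ of an even path it changes by $\zeta$ and $-\zeta$, where $\Ex\zeta=0$, and
\[\Ex\,(t'(u)+\zeta)(t'(v)-\zeta)\le t'(u)t'(v).\]
By independence, the expectation of $\prod_{v\in W}t'(v)$ never increases. At the end this
product is the indicator that $M$ misses all of $W$. So $M$ is $t$-dispersed.

In the bipartite case, all the matchings cover one fixed class. Hence no odd path occurs, and
each step preserves the expected weight of every edge.
\end{proof}

\begin{lemma}\label{LE: transfer}
Let $0<p<1/(4k)$, put $\lambda=\ln(1/(4kp))$, and fix $\tau\colon V_0\to[0,1]$.
Suppose that for each outcome of $G_p$ we are given a function $t\ge\tau$ with the same zeros
as $\tau$, and a $t$-dispersed random matching $M$ of $G$. Then
\[\omega_k(G,V_0)\le\Ex\,t(V_0)+\frac2\lambda\Big(\tau(V_0)
+\Ex\!\!\sum_{v:\,\tau(v)>0}\!\!t(v)\ln\frac{t(v)}{\tau(v)}
+\ln\frac1p\cdot\Ex\,|M-E(G_p)|\Big).\]
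\end{lemma}

\begin{proof}
For $W\subseteq V_0$, consider the matchings of $G-W$ that cover $V_0-W$.
Let $Z(W)$ be the probability that $G_{2p}$ contains one of them. If $Z(W)>0$, let $h(W)$ be
the least number of edges outside $G_p$ in such a matching.
An independent second copy of $G_p$ supplies these $h(W)$ edges with probability $p^{h(W)}$,
and the union of the two copies has edge probability at most $2p$. Hence $\Ex\,p^{h(W)}\le Z(W)$.

Let $\mathbf W$ be the set of vertices of $V_0$ missed by $M$, and put
\[Q=\frac{p^{h(\mathbf W)}}{Z(\mathbf W)}\prod_{v\in\mathbf W}\frac{\tau(v)}{t(v)}.\]
With probability $1$, this is well defined and positive.
Since $\Prb(\mathbf W=W\mid G_p)\le\prod_{v\in W}t(v)$,
\[\Ex\,Q\le\sum_{W:\,Z(W)>0}\frac{\Ex\,p^{h(W)}}{Z(W)}\prod_{v\in W}\tau(v)
\le\prod_{v\in V_0}(1+\tau(v))\le e^{\tau(V_0)}.\]
Jensen's inequality gives $\Ex\ln Q\le\tau(V_0)$, that is,
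\[\Ex\ln\frac1{Z(\mathbf W)}\le\tau(V_0)+\Ex\sum_{v\in\mathbf W}\ln\frac{t(v)}{\tau(v)}
+\ln\frac1p\cdot\Ex\,h(\mathbf W).\]
By Lemma~\ref{LE: condition} with $q=2p$, we always have
$\omega_k(G,V_0)\le|\mathbf W|+\frac2\lambda\ln(1/Z(\mathbf W))$. Take expectations, and use
$\Prb(v\in\mathbf W\mid G_p)\le t(v)$, $t\ge\tau$ and $h(\mathbf W)\le|M-E(G_p)|$.
\end{proof}

\subsection{A new sampling lemma}

From now on $\eps=1/100$. Given a sample with edge probability $p$, let
$I_e=[(1-\eps)/p,(1+\eps)/p]$ if $e$ is sampled, and $I_e=\{0\}$ otherwise.
We show that weights very close to these intervals reproduce the original degrees exactly.
Matchings in samples of regular bipartite graphs were studied through a decomposition along
small cuts by Goel, Kapralov and Khanna~\cite{GKK}, and counting cuts by a tree packing is an
idea of Karger~\cite{Karger}. We use both devices.

\begin{lemma}\label{LE: sample}
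Let $\rho$ be sufficiently large and $\ln^2\rho/\rho\le p\le1/2$. Let $H$ be a bipartite graph
and $V_0\subseteq V(H)$. Suppose that at most $\ell$ vertices of $V_0$ have degree less than
$\rho$, and put $b=|V_0|/\rho+\ell$. Then for each outcome of $H_p$ there is
$y\colon E(H)\to[0,\infty)$, with $y(E(v))=d_H(v)$ for all $v\in V_0$, such that
\[\Ex\sum_{e}\dist(y(e),I_e)=O\Big(\frac bp\ln\frac1p\Big).\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of edge functions $z(uv)=\pi(u)+\pi(v)$, where
$\pi\colon V(H)\to\mathbb Z$ vanishes outside $V_0$. Write $\|z\|_F=\sum_{e\in F}|z(e)|$ and
$\|z\|=\|z\|_{E(H)}$. Put $\theta=\eps p/8$ and $\alpha=\eps\theta/2$.

\begin{claim}\label{CL: count}
$\sum_{z\in\mathcal T}e^{-\alpha\|z\|}\le e^{2b}(1+2/\alpha)^{4b}$.
\end{claim}

\begin{proof}
Form a multigraph $H'$ by identifying all vertices outside $V_0$ to a vertex $o$ and deleting
loops. If $V_0=V(H)$, add $o$ as an isolated vertex. After changing the sign of $\pi$ on one
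class of $H$, each $z(e)$ is a difference of values of a function on $V(H')$.
So $z$ is determined by its values on any maximal forest of $H'$.

Let $s=\lfloor\rho/16\rfloor$. Starting from the single part $V(H')$, divide a part into two
nonempty parts whenever this can be done with fewer than $2s$ edges between them.
Suppose that the process ends with $c+1$ parts. At most $2sc\le\rho c/8$ edges join different parts.

Consider the $c$ parts avoiding $o$. If such a part has at most $\rho/2$ vertices and contains a
vertex of degree at least $\rho$, then at least $\rho/2$ edges leave it, since $H$ is simple.
There are at most $c/2$ parts of this kind, and at most $2|V_0|/\rho+\ell$ others. Hence $c\le4b$.

Each part is a single vertex or induces a $2s$-edge-connected multigraph, and so has $s$
edge-disjoint spanning trees~\cite{NW,Tutte61}. These form edge-disjoint forests $F_1,\dots,F_s$,
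each with at most $|V_0|$ edges. Choose a set $F_0$ of at most $c$ edges between parts so that
each $F_0\cup F_i$ is a maximal forest. By convexity,
\[e^{-\alpha\|z\|}\le\frac1s\sum_{i=1}^s\exp\big(-\alpha\|z\|_{F_0}-\alpha s\|z\|_{F_i}\big).\]
We have $\sum_{j\in\mathbb Z}e^{-\beta|j|}=1+2/(e^\beta-1)$ for $\beta>0$, and
$\alpha s\ge\ln(1+\rho)$ for large $\rho$. Summing over $z$ therefore gives at most
$(1+2/\alpha)^c(1+2/\rho)^{|V_0|}$.
\end{proof}

Choose $y\ge0$ with the prescribed sums to minimize $\Lambda=\sum_e\dist(y(e),I_e)$.
Note that $y\equiv1$ is feasible. By linear programming duality,
\[\Lambda=\max_\pi\sum_eg_e(z(e)),\qquad\text{where}\quad
g_e(a)=a-\sup_{w\ge0}\big(aw-\dist(w,I_e)\big).\]
Here $\pi$ ranges over the real functions vanishing outside $V_0$, and $z(uv)=\pi(u)+\pi(v)$.
Each $g_e$ is finite exactly on $(-\infty,1]$ and is affine between consecutive integers there.
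Given an optimum $z^*$, the objective is thus affine on the polyhedron of all $\pi$ with
$\lfloor z^*(e)\rfloor\le z(e)\le\lceil z^*(e)\rceil$ for every $e$. This polyhedron is integral,
because the incidence matrix of $H$ is totally unimodular.
So the maximum is attained at some $z\in\mathcal T$ with $z\le1$.

Let $\xi_e$ be the indicator that $e$ is sampled. Then
\[g_e(1)=1-\frac{(1+\eps)\xi_e}p,\qquad g_e(0)=0,\qquad
g_e(a)=a+\frac{(1-\eps)\xi_e}p\quad(a\le-1).\]
Since $e^u\le1+u+u^2$ for $|u|\le1$, every $\gamma$ with $|\gamma|\le2$ satisfies
\[\Ex\exp(\theta\gamma\xi_e/p)\le\exp(\theta\gamma+4\theta^2/p)=\exp(\theta\gamma+\alpha).\]
It follows that $\Ex\exp(\theta g_e(a))\le e^{-\alpha|a|}$ for every integer $a\le1$.
By Jensen's inequality and independence,
\[e^{\theta\Ex\Lambda}\le\Ex\,e^{\theta\Lambda}
\le\sum_{z\in\mathcal T,\ z\le1}\ \prod_e\Ex\exp\big(\theta g_e(z(e))\big)
\le\sum_{z\in\mathcal T}e^{-\alpha\|z\|}.\]
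Claim~\ref{CL: count} now gives $\Ex\Lambda\le\theta^{-1}(2b+4b\ln(1+2/\alpha))$, as required.
\end{proof}

\subsection{Small sets with small boundary}

For the rest of this section, $G$ is an $r$-regular graph on $n$ vertices, $r$ is large, and
$k\le r/\ln^4r$ is odd. Every vertex set $U$ satisfies
\begin{equation}\label{EQ: boundary}
d(U)\ge|U|(r+1-|U|).
\end{equation}

\begin{definition}
A {\em pocket} is a nonempty set $U\subseteq V(G)$ with $|U|\le1.1r$ and $d(U)<r/100$.
\end{definition}

By~\eqref{EQ: boundary}, a pocket has at least $r+1$ vertices. It costs us at most one of them.

\begin{lemma}\label{LE: pocket}
Let $U$ be a pocket, and suppose that some edges leaving $U$ are chosen, at most $k$ at each vertex.
Then edges inside $U$ can be added so that every vertex of $U$ has degree $k$,
except possibly one of degree $0$.
\end{lemma}

\begin{proof}
Let $f(v)$ be $k$ minus the number of chosen edges at $v\in U$. If $f(U)$ is odd, change one value
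of $f$ from $k$ to $0$. Now $f(U)$ is even, and $f=k$ on at least $0.99r$ vertices.
Let $K$ be a spanning subgraph of $G[U]$ with $d_K\le f$ and as many edges as possible.
We show that $K$ is an $f$-factor.

For $v\in U$, let $B_v$ be the set of vertices of $U$, including $v$, that are not joined to $v$
by an edge of $E[U]-E(K)$. Then $|B_v|\le0.11r+k\le0.12r$.
If $K$ is not an $f$-factor, then by parity there are vertices $u,v$ with $d_K<f$ such that
either $u\ne v$, or $u=v$ and $d_K(u)\le f(u)-2$.

By maximality, every vertex with $d_K<f$ lies in $B_u$. Thus $K$ has at least $0.87kr/2$ edges,
of which at most $0.24kr$ meet $B_u\cup B_v$. Take an edge $u'v'$ of $K$ avoiding this set.
Replacing it by $uu'$ and $vv'$ contradicts maximality.
\end{proof}

\begin{lemma}\label{LE: sets}
Let $v\in V(G)$ and let $j$ be a positive integer. At most $r^{40j}$ sets $U\ni v$ induce a
connected subgraph and satisfy $|U|\le1.1r$ and $d(U)\le jr$.
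\end{lemma}

\begin{proof}
Call a vertex of $U$ {\em inner} if it has at most $r/10$ neighbors outside $U$.
At most $10j$ vertices of $U$ are not inner.
Suppose we know a nonempty subset of $U$ missing at most $10j$ of its vertices. By connectivity,
$U$ is obtained by adding one neighbor at a time, so there are at most
$(1+1.1r^2)^{10j}\le r^{21j}$ choices for $U$. If $U$ has no inner vertex, this applies to $\{v\}$.

Otherwise there is an inner vertex $u$ within distance $10j$ of $v$, and at most $r^{11j}$
choices for it. Let $S$ be the set of vertices having at least $r/2$ common neighbors with $u$.
Then $|S|\le2r$. Every inner vertex lies in $S$, since $0.9r+0.9r-1.1r\ge r/2$.
Every vertex of $S-U$ has at least $0.4r$ neighbors in $U$, so $|S-U|\le3j$.
Thus there are at most $(2r+1)^{3j}\le r^{4j}$ choices for $S\cap U$, and the first paragraph
applies to this subset. The total is at most $r^{21j}+r^{36j}$.
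\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH: odd}}

Take a maximal family of disjoint pockets. Let $V_0$ be the set of vertices outside them, and
put $n_0=|V_0|$. Then $V_0$ contains no pocket. Let $G'$ be the graph formed by the edges meeting
$V_0$. It has at most $(r+1)n_0$ vertices, and those outside $V_0$ have degree less than $r/100$.
There are at most $(n-n_0)/(r+1)$ pockets in the family. By Lemma~\ref{LE: pocket}, it suffices
to prove
\begin{equation}\label{EQ: goal}
\omega_k(G',V_0)\le\frac{n_0}{r+1}.
\end{equation}
We work in $G'$ from now on. Put $p=\ln^3r/r$ and $\eta=0.995/r$.

Orient $G'$ so that the indegree and outdegree of each vertex differ by at most one.
Split each vertex into two, one taking the incoming edges and the other the outgoing edges.
This gives a bipartite graph with the same edges as $G'$. Apply Lemma~\ref{LE: sample} to it,
with $\rho=\lfloor r/2\rfloor$, $\ell=0$ and the $2n_0$ vertices arising from $V_0$.
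We obtain weights $y$ with $y(E(v))=r$ for $v\in V_0$. Let $y'(e)$ be the point of $I_e$ nearest
to $y(e)$, and put $\Lambda=\sum_e|y(e)-y'(e)|$. Then
\begin{equation}\label{EQ: Lambda}
\Ex\Lambda=O(n_0/\ln^2r).
\end{equation}

Call a vertex $v$ {\em bad} if one of the following holds, and {\em good} otherwise:
\begin{enumerate}
\item $v\in V_0$ and more than $(1+\eps)pr$ edges at $v$ are sampled;
\item $v\notin V_0$ and more than $pr/4$ edges at $v$ are sampled;
\item $v$ lies in a connected set $U\subseteq V_0$ with $|U|\le1.1r$ such that fewer than
$0.9p\,d(U)$ edges leaving $U$ are sampled.
\end{enumerate}

\begin{claim}\label{CL: bad}
Each vertex is bad with probability at most $r^{-5}$.
\end{claim}

\begin{proof}
By Chernoff's inequality, the first two events have probability $\exp(-\Omega(\ln^3r))$.
A set $U$ in the third event is not a pocket, so $j=\lceil d(U)/r\rceil$ is positive and
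$d(U)\ge jr/100$. Its cut is undersampled with probability at most $\exp(-p\,d(U)/200)$.
By Lemma~\ref{LE: sets}, the third event has probability at most
$\sum_{j\ge1}r^{40j}\exp(-j\ln^3r/20000)$. The claim follows for large $r$.
\end{proof}

Put $a_v=0$ if $v$ is bad. For good $v$, put $a_v=r/\max\{r,y'(E(v))\}$ if $v\in V_0$, and
$a_v=1$ otherwise. Thus $a_v\ge(1+\eps)^{-2}$ for every good $v$. Define
\[x(uv)=(1-\eta)\,a_ua_v\,y'(uv)/r.\]
Then $x$ vanishes on the edges that are not sampled. Also $x(E(v))\le1-\eta$ for $v\in V_0$,
and $x(E(v))\le1/2$ if $v$ is bad or lies outside $V_0$.

\begin{claim}\label{CL: polytope}
The vector $x$ is a convex combination of incidence vectors of matchings.
\end{claim}

\begin{proof}
Put $\sigma(U)=|U|-2x(E[U])$. By Edmonds' theorem~\cite{Edmonds}, a nonnegative vector with
vertex sums at most $1$ is such a combination if $\sigma(U)\ge1$ for all odd sets $U$.
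We prove this inequality for all nonempty $U$.

Singletons have $\sigma=1$, and $\sigma$ is additive over components. Adding a vertex $v$ with
$x(E(v))\le1/2$ does not decrease $\sigma$. So we may assume that $U$ is a connected set of at
least two good vertices of $V_0$.

For $v\in U$, let $w_v$ be the $y'$-weight of the edges at $v$ that leave $U$.
The edges at $v$ inside $U$ have $x$-weight at most $(1-\eta)(1-a_vw_v/r)$. Hence
\[\sigma(U)\ge\eta|U|+\frac{1-\eta}{(1+\eps)^2r}\sum_{v\in U}w_v.\]
If $|U|>1.1r$, the first term exceeds $1$. Otherwise $\sum_vw_v\ge0.9(1-\eps)d(U)$, since the
vertices of $U$ are good. This gives
\[\sigma(U)\ge\eta|U|+0.8\,d(U)/r.\]
If $2\le|U|\le r-1$, then $d(U)\ge2(r-1)$ by~\eqref{EQ: boundary}, which is enough.
If $|U|\ge r$, then $\sigma(U)\ge0.995+0.008>1$, because $U$ is not a pocket.
\end{proof}

For $v\in V_0$, write $t(v)=1-x(E(v))=\eta+s(v)$, where $s(v)\ge0$.

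\begin{claim}\label{CL: loss}
$\Ex\,s(V_0)=O\big(n_0/(r\ln^2r)\big)$.
\end{claim}

\begin{proof}
Since $y(E(v))=r$ on $V_0$ and $1-a_ua_v\le(1-a_u)+(1-a_v)$,
\[s(V_0)\le\frac2r\Big(\Lambda+\sum_{v\in V(G')}(1-a_v)\,y'(E(v))\Big).\]
A good vertex of $V_0$ contributes $\max\{0,y'(E(v))-r\}$ to the sum, and these terms total at most
$2\Lambda$. Other good vertices contribute nothing. A bad vertex contributes at most $2r/p\le2r^2$.
Now use~\eqref{EQ: Lambda}, Claim~\ref{CL: bad} and $|V(G')|\le(r+1)n_0$.
\end{proof}

By Claim~\ref{CL: polytope} and Lemma~\ref{LE: merge}, each sample contains a $t$-dispersed random
matching. We apply Lemma~\ref{LE: transfer} with $\tau\equiv\eta$. Here
$\lambda\ge\ln(\frac14\ln r)$ tends to infinity, and
\[t(v)\ln\frac{t(v)}\eta=\eta\ln\Big(1+\frac{s(v)}\eta\Big)+s(v)\ln\frac{t(v)}\eta
\le s(v)\Big(1+\ln\frac1\eta\Big).\]
Together with Claim~\ref{CL: loss}, this yields
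\[\omega_k(G',V_0)\le\Big(1+\frac2\lambda\Big)\eta n_0+O\Big(\frac{n_0}{r\ln r}\Big)
=(0.995+o(1))\frac{n_0}r.\]
So~\eqref{EQ: goal} holds for large $r$, and Theorem~\ref{TH: odd} is proved. \qed

\section{Proof of Theorem~\ref{TH: even}}

Let $G$ be an $r$-regular graph on $n$ vertices, where $r$ is large, and let $k$ be even with
$2\le k\le r/\ln^4r$. A maximum matching of $G$ may miss about $n/r$ vertices, which is now too
many. We therefore use Theorem~\ref{TH: Tutte} once more, to confine the problem to a bipartite
subgraph.

\subsection{Reduction to a bipartite graph}

\begin{lemma}\label{LE: peel}
There are disjoint sets $X,Y\subseteq V(G)$ such that $G-X-Y$ has a $k$-factor and
\[e(X,Y)\ge\frac r2(|X|+|Y|)-\frac{24n}r.\]
\end{lemma}

\begin{proof}
We delete vertices in steps. At step $i$, take a component $J_i$ of the remaining graph that has
a vertex of degree at most $r/4$ or has no $k$-factor. In the first case, let $X_i=\emptyset$
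and let $Y_i$ consist of that vertex. Otherwise, let $X_i,Y_i$ violate~\eqref{EQ: Tutte} in $J_i$.
Delete $X_i\cup Y_i$. Put
\[t_i=|Y_i|-|X_i|,\qquad a_i=\sum_{v\in Y_i}d_{J_i-X_i}(v),\]
and let $c_i$ be the number of components of $J_i-X_i-Y_i$.

\begin{claim}\label{CL: step}
$t_i\ge1$ and $a_i\le rt_i/4+c_i$.
\end{claim}

\begin{proof}
This is immediate in the first case. In the second, $a_i<kt_i+|\mathcal O|$.
As $k$ is even, every member of $\mathcal O$ sends an edge to $Y_i$, so $|\mathcal O|\le a_i$.
Hence $t_i\ge1$. The bound on $a_i$ follows from $k\le r/4$ and $|\mathcal O|\le c_i$.
\end{proof}

In particular, the process ends. Let $X=\bigcup X_i$, $Y=\bigcup Y_i$, $t=\sum t_i$ and
$a=\sum a_i$. The graph $G-X-Y$ has a $k$-factor, and each of its components has more than $r/4$
vertices. A component created at some step either equals $J_i$ for a later step $i$, or survives
to the end. There are at most $t$ steps, so $\sum c_i\le t+4n/r$. By Claim~\ref{CL: step},
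\begin{equation}\label{EQ: a}
a\le\frac{rt}3+\frac{4n}r.
\end{equation}

An edge of $G-X$ meeting $Y$ is counted in $a_i$ at the first step that deletes one of its ends.
Counting $E(X,Y)$ from both sides therefore gives
\begin{equation}\label{EQ: XY}
r|Y|-2a\le e(X,Y)\le r|X|.
\end{equation}
Thus $rt\le2a$, and~\eqref{EQ: a} gives $a\le12n/r$.
The lemma follows from~\eqref{EQ: XY} and $|Y|\ge|X|$.
\end{proof}

Fix such $X$ and $Y$, and put $n_1=|X|+|Y|$ and $h=\lfloor r/2\rfloor$.
To use the second part of Lemma~\ref{LE: merge}, we move all missing degree to one class.

\begin{lemma}\label{LE: one-side}
There is a bipartite subgraph $H$ of $G$ with vertex set $X\cup Y$ and maximum degree at most $h$,
in which one class $P$ consists of vertices of degree $h$ and satisfies $n_1-2|P|\le96n/r^2$.
\end{lemma}

\begin{proof}
Direct the edges of $E(X,Y)$ towards $Y$ and give them capacity $1$. Add arcs of capacity $h$ from
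a source to each vertex of $X$, and from each vertex of $Y$ to a sink.
An integral maximum flow selects a set $F\subseteq E(X,Y)$ with at most $h$ edges at each vertex,
so $|F|\le hn_1/2$.

Take a minimum cut. Let $P$ consist of the vertices of $X$ on its sink side and the vertices of $Y$
on its source side. Forward arcs of the cut are saturated and backward arcs are empty.
Hence each vertex of $P$ meets $h$ edges of $F$, no edge of $F$ has both ends in $P$, and every
edge of $E(X,Y)$ avoiding $P$ belongs to $F$.

Let $H$ consist of the $h|P|$ edges of $F$ meeting $P$. At most $|F|-h|P|$ edges of $E(X,Y)$ avoid
$P$, so
\[e(X,Y)\le r|P|+hn_1/2-h|P|.\]
By Lemma~\ref{LE: peel}, $(r-h)(n_1/2-|P|)\le24n/r$. Since $r-h\ge r/2$, the bound follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH: even}}

Take $H$ from Lemma~\ref{LE: one-side}, and put $\tau(v)=1-d_H(v)/h$. Then $\tau$ vanishes on $P$, and
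\[T:=\tau(V(H))=n_1-2|P|\le96n/r^2.\]
At most $2T$ vertices of $H$ have degree less than $h/2$.
Apply Lemma~\ref{LE: sample} with $V_0=V(H)$, $\rho=h/2$ and $p=1/(12k)$.
The condition on $p$ holds because $k\le r/\ln^4r$, and we have $b=O(n/r)$.

For the resulting weights $y$, the vector $x=y/h$ satisfies $x(E(v))=1-\tau(v)$ for every $v$.
As $H$ is bipartite, $x$ is a convex combination of incidence vectors of matchings.
For each sample, Lemma~\ref{LE: merge} gives a $\tau$-dispersed random matching $M$ containing
each edge $e$ with probability $x(e)$. Since $I_e=\{0\}$ for the edges that are not sampled,
\[\Ex\,|M-E(H_p)|\le\frac1h\,\Ex\sum_e\dist(y(e),I_e)=O\Big(\frac{nk\ln k}{r^2}\Big).\]
Now Lemma~\ref{LE: transfer}, with $t=\tau$ and $\lambda=\ln3>1$, gives
\[\omega_k(H)\le3T+2\ln(12k)\,\Ex\,|M-E(H_p)|=O\Big(\frac{nk\ln^2k}{r^2}\Big).\]
Adding a $k$-factor of $G-X-Y$ to a largest $k$-regular subgraph of $H$ shows that
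$\omega_k(G)\le\omega_k(H)$. This proves Theorem~\ref{TH: even}. \qed

\end{document}
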